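# FIVE-TERM FUNCTIONAL EQUATIONS AND SYMMETRIES OF PLANAR WEBS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Over the complex numbers, we consider the functional equations
$$f_1(u_1)+\cdots+f_d(u_d)=\text{constant}.\tag{E}$$
The arguments $u_i$ are algebraic functions of two variables with $du_i\wedge du_j\neq0$ for $i\ne j$, and the $f_i$ are analytic germs of one variable. The level curves of the $u_i$ form a planar $d$-web ${\cal W}(d)={\cal W}(u_1,\ldots,u_d)$. The differential of (E) is an *abelian relation* of this web, and the dimension of the space of these relations is its *rank*.

Abel's addition theorem provides many solutions of (E), all made of abelian integrals. With five terms, three further mechanisms are known. The first is Abel's equation for Rogers' dilogarithm ${\rm R}(\tau)={\rm Li}_2(\tau)+\frac12\log\tau\log(1-\tau)$:
$${\rm R}(s)-{\rm R}(t)-{\rm R}\Big(\frac st\Big)-{\rm R}\Big(\frac{1-t}{1-s}\Big)+{\rm R}\Big(\frac{s(1-t)}{t(1-s)}\Big)=\text{constant}.\tag{Ab}$$
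The second is the addition law of Weierstrass' function $\sigma$. The third produces squares of abelian integrals from a Lie symmetry of the web.

The web of (Ab) is Bol's ${\cal B}(5)$. It was the first *remarkable* (or exceptional) web to be found, that is, a web of maximum rank which is not linearizable [B-1936]. Others are due to Luc Pirio and Jean-Marie Trépreau [PT-2005], to David Marín, Jorge Vitório Pereira and Pirio by means of symmetries [MPP-2006], and to Pereira and Pirio [PP-2010]. Recently Maycol Falla Luza, Marín and Pereira added new families [FMP-2026]. As Alain Hénaut stresses in his study of symmetries [Hé-2017], their classification is open even for $d=5$.

A basic obstacle is that one does not know which transcendental functions can solve (E) (*cf.* [PP-2015, 6.2.1]). For a given web this can often be decided [Pi-2005]. The closest general result is due to Gabriel Fazoli and Pereira, who prove that abelian relations on projective varieties are Liouvillian [FP-2026]. Phillip A. Griffiths also asked for webs of maximum rank carrying an equation of the polylogarithm ${\rm Li}_n$ [G-2004]. The lower bounds known to us for the number of terms of such an equation are linear in $n$ (*cf.* [W-1991]).

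We prove that **the three mechanisms above are the only ones**. A five-term equation (E) which is not made of abelian integrals comes from a Lie symmetry, or is of Weierstrass type on four parallel foliations, or is Abel's equation (Theorem 1). Nothing is assumed about the rank, the degrees of the arguments or the genus of the leaves. It follows that a remarkable $5$-web with algebraic leaves and a transcendental relation is Bol's web, or one of the webs listed in [MPP-2006], or has four parallel foliations (Theorem 2). We then show that an equation of the trilogarithm in two variables has at least **nine** terms, so that the Spence–Kummer equation is as short as possible. An equation of ${\rm Li}_n$ has at least $\lfloor (n+1)^2/4\rfloor$ terms (Theorem 3).

The classification of remarkable $5$-webs is not completed here. In particular, those whose abelian relations are all algebraic remain to be determined. Griffiths' existence question is not settled either.

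The proofs combine differential Galois theory, the mixed Hodge structure on $H^1$ and Bol's theorem on hexagonal webs. The argument for Proposition 1 $ii)$ is modelled on the commutator argument for subdirect products of groups (*cf.* [BHMS-2013]). The subspaces of logarithmic forms in Section 5 are those of resonance webs [Pe-2010], and the use of curves there follows Castelnuovo's method.

## 2. Galois group and weight of the abelian relations

Let $\cal M$ be the field of meromorphic germs at a point $o\in\mathbb C^2$, and let $K\subset\cal M$ be the subfield of germs algebraic over $\mathbb C(x,y)$. A function, form or vector field is *algebraic* if its coefficients lie in $K$. We write $\equiv$ for congruence modulo $K$. The point $o$ is general, and we move it when convenient. This is harmless since abelian relations form a local system.

An *abelian integral* of $u_i$ is a function of $u_i$ with algebraic differential. A nonconstant abelian integral $z$ is *logarithmic* if $e^z\in K$, and *elliptic* if $\wp(z)\in K$ for some lattice. In the second case $\zeta$ and $\sigma$ denote the Weierstrass functions of that lattice.

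An abelian relation is a tuple $\alpha=(\alpha_i)$ with $\alpha_i=g_i(u_i)\,du_i$ and $\sum\alpha_i=0$. Let $\cal A$ be the space of these relations and ${\cal A}_i$ the space of their $i$-th components. A web is *hexagonal* if each of its $3$-subwebs has a nonzero relation. It is *parallel* if it is defined by closed $1$-forms spanning a vector space of dimension $2$. Equivalently, it is equivalent to pencils of lines with aligned centres. A *symmetry* is a vector field whose flow preserves each foliation. We use the following classical facts (*cf.* [BB-1938] or [PP-2015]).

**Theorem 0.** $i)$ *The rank of a $d$-web is at most $\frac12(d-1)(d-2)$. In particular a nonzero relation has at least three nonzero components, and a $3$-web has rank at most $1$.*

$ii)$ *For a web of pencils of lines, the components of the relations are rational forms on the pencils. For a parallel web defined by linear forms $z_i$, they are of the form $p_i(z_i)\,dz_i$ with $p_i$ a polynomial of degree at most $d-3$.*

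$iii)$ (Bol) *A hexagonal $d$-web is equivalent to $d$ pencils of lines, or $d=5$ and it is equivalent to ${\cal B}(5)$. The relations of ${\cal B}(5)$ are spanned by* (Ab) *and five relations among logarithms.*

Differentiating $\sum g_i\,du_i=0$ a total of $d-2$ times expresses $\sum g_i^{(d-2)}(du_i)^{d-1}$ through lower derivatives. The $d$ symmetric powers $(du_i)^{d-1}$ are independent. Hence the abelian relations are the solutions of a differential module of finite dimension over $K$.

The field $L\subset\cal M$ generated over $K$ by the $g_i$ of all relations and their derivatives is therefore a Picard–Vessiot extension [PS-2003, Appendix D]. Its Galois group $G$ has fixed field $K$. It is connected because $K$ is algebraically closed in $\cal M$. It acts on $\cal A$ and on each ${\cal A}_i$, compatibly with the projections. Let $\mathfrak g$ be its Lie algebra and $G_i$ its image in ${\rm GL}({\cal A}_i)$.

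**Proposition 1.** $i)$ *For $i\neq j$, the map $G\to G_i\times G_j$ is onto.*

$ii)$ *Every product of $d-2$ elements of $\mathfrak g$ vanishes on $\cal A$.*

$iii)$ *A relation with exactly three nonzero components is algebraic.*

*Proof.* $i)$ Let $L_i$ be the field generated over $\mathbb C$ by $u_i$, the $g_i$ and their derivatives with respect to $u_i$. Let $n_i$ be its transcendence degree. The fields $L_i$ and $L_j$ consist of functions of independent variables, so they are algebraically independent over $\mathbb C$. Moreover $K$ is algebraic over $\mathbb C(u_i,u_j)$. Thus $KL_i$ and $KL_iL_j$ have transcendence degrees $n_i-1$ and $n_i+n_j-2$ over $K$. By the Galois correspondence, these are the dimensions of $G_i$ and of the image of $G$ in $G_i\times G_j$. This image is closed and has full dimension in a connected group.

$ii)$ Fix $i$, elements $\xi_1,\ldots,\xi_{d-2}\in\mathfrak g$ and distinct indices $j_1,\ldots,j_{d-2}$ different from $i$. By $i)$ there is $\xi'_s\in\mathfrak g$ which acts as $\xi_s$ on ${\cal A}_i$ and as $0$ on ${\cal A}_{j_s}$. The relation $\xi_1'\cdots\xi'_{d-2}\alpha$ has at most two nonzero components, so it vanishes. Its $i$-th component is $\xi_1\cdots\xi_{d-2}\alpha_i$.

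$iii)$ By Theorem 0 $i)$ such a relation spans a $G$-stable line. By $ii)$, $\mathfrak g$ acts on this line as $0$. □

The *weight* of a nonzero relation $\alpha$ is the least $k$ such that all products of $k$ elements of $\mathfrak g$ kill $\alpha$. It is at most $d-2$. It equals $1$ exactly when $\alpha$ is algebraic, that is, when all the $f_i(u_i)$ are abelian integrals.

• *Relations of weight two*

Let $\alpha$ have weight $2$. Then $\gamma\mapsto\gamma\alpha-\alpha$ is a homomorphism from $G$ to the vector space of algebraic relations. We write its components as
$$\gamma\alpha_i-\alpha_i=\sum_{s=1}^{r_i}\chi_{is}(\gamma)\,\omega_{is}.$$
For each $i$, the $\chi_{is}$ are linearly independent additive characters which factor through $G_i$. The $\omega_{is}=g_{is}(u_i)\,du_i$ are linearly independent algebraic forms. If $r_i=0$, then $\alpha_i$ is algebraic.

If $r_i\geq1$, we define functions $t_{is}\in L$ of $u_i$ by the Wronskian system
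$$g_i^{(k)}=\sum_s t_{is}\,g_{is}^{(k)}\qquad(0\le k<r_i).$$
Then
$$\gamma t_{is}=t_{is}+\chi_{is}(\gamma),\qquad \alpha_i=\sum_s t_{is}\,\omega_{is}.\tag{1}$$
So the $t_{is}$ are abelian integrals of $u_i$. For fixed $i$ they are algebraically independent over $K$, since $G$ translates them by arbitrary constants.

Let $H_i$ be the span of the $\chi_{is}$. Put $H=\sum H_i$ and $h=\dim H\geq1$. Proposition 1 $i)$ gives $H_i\cap H_j=0$ for $i\neq j$. Every $\varphi\in H^*$ defines an algebraic relation
$$\alpha^\varphi=\Big(\sum_s\varphi(\chi_{is})\,\omega_{is}\Big)_i,$$
whose $i$-th component vanishes if, and only if, $\varphi$ vanishes on $H_i$. Hence, for a set $T$ of indices,
$$\operatorname{rank}{\cal W}(u_i\,;\,i\in T)\ \geq\ h-\dim\sum_{i\notin T}H_i.\tag{2}$$

## 3. Basic results on three abelian integrals and on pencils of lines

A linear dependence between the spaces $H_i$ gives a relation between abelian integrals only modulo $K$. Hodge theory turns it into a true abelian relation.

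**Lemma 1.** *Let $t_1,t_2,t_3$ be non-algebraic abelian integrals of $u_1,u_2,u_3$ with $t_1+t_2+t_3\in K$. Then ${\cal W}(u_1,u_2,u_3)$ has a nonzero relation $(dz_1,dz_2,dz_3)$. Moreover there are constants $a,b$ such that either the $z_i$ are logarithmic and $t_i\equiv az_i$, or the $z_i$ are elliptic and $t_i\equiv az_i+b\,\zeta(z_i)$.*

*Proof.* Choose smooth affine curves $C_i$ on which $u_i$ and $dt_i$ are regular. Choose a smooth affine surface $U$ which maps to the three curves and on which $\sum t_i$ is regular. Let $N$ be the kernel of
$$H^1(C_1,\mathbb C)\oplus H^1(C_2,\mathbb C)\oplus H^1(C_3,\mathbb C)\longrightarrow H^1(U,\mathbb C).$$
It contains the class $([dt_i])$, which is nonzero because the $t_i$ are not algebraic.

We use two results of Deligne [D-1971]. First, $N$ carries a rational mixed Hodge structure, with types among $(1,0)$, $(0,1)$, $(1,1)$. Second, for a smooth variety, the $1$-forms with logarithmic poles on a good compactification inject into $H^1$ with image $F^1$.

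The elements of $F^1N$ are thus abelian relations of the $3$-web, so $\dim F^1N\le1$. On the other hand $\dim F^1N=h^{1,0}(N)+h^{1,1}(N)$ is positive, since $N\ne0$ and $h^{0,1}(N)=h^{1,0}(N)$. Let $(dz_i)$ generate $F^1N$. There are two cases.

If $h^{1,1}(N)=1$, then $N=F^1N$ is a line defined over $\mathbb Q$. After scaling, the periods of the $dz_i$ lie in $2\pi\sqrt{-1}\,\mathbb Z$. Since $dz_i$ has at most simple poles, $e^{z_i}$ is a rational function on $C_i$. Moreover $[dt_i]=a[dz_i]$, so $t_i\equiv az_i$.

If $h^{1,0}(N)=1$, then $N$ is pure of weight $1$ and has the basis $(dz_i)$, $(d\bar z_i)$. The $dz_i$ are holomorphic on the complete curves. As $N$ is defined over $\mathbb Q$, their periods lie in a common lattice $\Lambda$. So $z_i$ defines a morphism from $C_i$ to $\mathbb C/\Lambda$. On this elliptic curve, $dz$ and $d\zeta(z)$ span the same cohomology classes as $dz$ and $d\bar z$. Therefore $[dt_i]=a[dz_i]+b[d\zeta(z_i)]$, which is the assertion. □

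For a relation of weight $2$ we deduce the following.

$(*)$ *If $r_i+r_j+r_k>h$, then Lemma 1 applies to nonzero linear combinations of the $t_{is}$, of the $t_{js}$ and of the $t_{ks}$. In particular ${\cal W}(u_i,u_j,u_k)$ is hexagonal.*

Indeed there is a nontrivial dependence between $H_i$, $H_j$ and $H_k$. Its three terms are nonzero because these spaces are pairwise independent. By (1), the corresponding sum of abelian integrals is fixed by $G$, while none of its three terms is.

The equivalence in Bol's theorem is only analytic. The next lemma compares it with the algebraic structure.

**Lemma 2.** *Suppose that $d\geq4$ and that ${\cal W}(d)$ is equivalent to $d$ pencils of lines whose centres are not aligned. Then the affine coordinates of this model lie in $K$, and all the relations of ${\cal W}(d)$ are algebraic.*

*Proof.* Let $\ell_{ij}$ be the line through the $i$-th and $j$-th centres. The $i$-th component of the relation between the pencils $i,j,k$ is a rational form on the $i$-th pencil, with polar divisor $\ell_{ij}+\ell_{ik}$. It is algebraic by Proposition 1 $iii)$.

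Given $i$, choose $j,k$ with $\ell_{ij}\ne\ell_{ik}$, and a fourth index $m$. The forms attached to $(i,j,m)$ and $(i,k,m)$ have different polar divisors. Their quotient is a nonconstant rational function of the parameter of the $i$-th pencil, and it lies in $K$. So the parameters of all the pencils lie in $K$, and we conclude by Theorem 0 $ii)$. □

## 4. Five-term equations and remarkable planar 5-webs

In this section $d=5$.

**Proposition 2.** *Let $\alpha$ be a relation of weight $2$ of a ${\cal W}(5)$. Up to order, $(r_1,\ldots,r_5)$ is one of*
$$(r,r,r,r,r),\qquad(r,r,r,r,r+1),\qquad(r,r,r,r,r-1)$$
*with $r\geq1$. The web is hexagonal, except possibly in the case $(1,1,1,1,2)$ with $h=3$ and in the case $(1,1,1,1,0)$ with $h=2$.*

*Proof.* By (2) with $|T|=2$, any three of the $H_i$ span $H$. By (2) with $|T|=3$,
$$h-1\le r_i+r_j\le h\qquad(i\neq j),$$
and if $r_i+r_j=h-1$, the three other foliations form a hexagonal web.

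So the sum of the two largest $r_i$ exceeds the sum of the two smallest by at most $1$. This leaves the three stated patterns. In the first, $h$ is $2r$ or $2r+1$. In the second $h=2r+1$, and in the third $h=2r$. We have $r\geq1$ because any three $H_i$ span $H\neq0$.

In the first pattern with $h=2r$, every triple satisfies $(*)$. In the first pattern with $h=2r+1$, every pair has $r_i+r_j=h-1$. In the other two patterns, every triple satisfies $(*)$ as soon as $r\ge2$. □

**Theorem 1.** *Let $f_1(u_1)+\cdots+f_5(u_5)$ be constant, where the $u_i$ are pairwise independent algebraic functions of two variables. Suppose that the $f_i(u_i)$ are not all abelian integrals. Then, up to the order of the terms, one of the following holds.*

$a)$ (Lie) *The web has an algebraic symmetry $X$ whose orbits are the level curves of $u_5$. Each $f_i(u_i)$ is a polynomial of degree at most $3$ in abelian integrals of $u_i$.*

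$b)$ (Weierstrass) *The first four foliations are parallel. They are defined by logarithmic or elliptic integrals $z_1,\ldots,z_4$ whose differentials span a plane. Up to abelian integrals,*
$$f_i(u_i)=a_iz_i^2+b_i\log\sigma(z_i)\quad(i\le4),\qquad f_5(u_5)=0,$$
*where the term in $\sigma$ occurs only if $z_i$ is elliptic.*

$c)$ (Abel) *There are algebraic functions $s,t$ such that the $u_i$ define the same foliations as the five arguments of* (Ab). *The equation is a nonzero multiple of* (Ab) *plus a linear relation among logarithms.*

*Proof.* The relation $\alpha=(df_i(u_i))$ has weight $2$ or $3$. We first note that a parallel ${\cal W}(5)$ satisfies $a)$. Indeed, its forms $dz_i$ are algebraic by Proposition 1 $iii)$. The field $X$ defined by $X(z_1)=1$ and $X(z_5)=0$ is an algebraic symmetry. By Theorem 0 $ii)$, $f_i(u_i)$ is a polynomial of degree at most $3$ in $z_i$.

Suppose now that $\alpha$ has weight $2$. Proposition 2 gives three cases. When $r_i=1$ we write $\alpha_i=t_i\omega_i$.

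1\. *The web is hexagonal.* We apply Bol's theorem. Pencils with non-aligned centres are excluded by Lemma 2, since $\alpha$ is not algebraic. Pencils with aligned centres give $a)$. Otherwise the web is equivalent to ${\cal B}(5)$. Its first four foliations are pencils with non-aligned centres, so $s,t\in K$ by Lemma 2. Then $c)$ follows from Theorem 0 $iii)$.

2\. *The pattern is $(1,1,1,1,0)$ and $h=2$.* The form $\alpha_5$ is algebraic. For $j\le4$, take a nonzero $\varphi\in H^*$ which vanishes on $H_j$. Then $\alpha^\varphi$ is a linear relation between the three forms $\omega_i$ with $i\le4$ and $i\ne j$. Hence $\omega_1,\ldots,\omega_4$ span a plane.

Every triple in $\{1,2,3,4\}$ satisfies $(*)$. Since a $3$-web has at most one relation, $\omega_i$ is proportional to the form $dz_i$ given by Lemma 1. Integrating $t_i\omega_i$, with $t_i\equiv az_i+b\,\zeta(z_i)$ and $\zeta=(\log\sigma)'$, gives $b)$.

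3\. *The pattern is $(1,1,1,1,2)$ and $h=3$.* For distinct $l,m\le4$, take a nonzero $\varphi$ which vanishes on the two other lines $H_j$ with $j\le4$. Then $\alpha^\varphi$ is a three-term relation between $\omega_l$, $\omega_m$ and a form in $u_5$. We can thus normalize the $\omega_l$ so that
$$\omega_l=\omega_1+dy_l\qquad(l\le4),$$
where $y_l$ is an abelian integral of $u_5$. Let $X$ be the algebraic vector field with $du_5(X)=0$ and $\omega_1(X)=1$. The closed forms $\omega_l$ satisfy $\omega_l(X)=1$, so $X$ is a symmetry.

The triple $(l,m,5)$ satisfies $(*)$. So $\omega_l$ is proportional to $dz_l$, with $z_l$ given by Lemma 1. Write $\alpha_l=g(z_l)\,dz_l$. If $z_l$ is logarithmic, then $g(z_l)\equiv cz_l$ for a constant $c$.

Suppose that $z_l$ is elliptic. The Lie derivative along $X$ acts on the finite-dimensional space ${\cal A}_l$ as a nonzero multiple of $d/dz_l$. So $g$ satisfies a linear differential equation with constant coefficients, and is entire. By (1), $g'$ is algebraic over $\mathbb C(\wp)$. Hence $g'$ has only finitely many translates under the lattice. It is then an entire doubly periodic function, so it is constant.

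In both cases $f_l(u_l)$ is $c_lz_l^2$ plus an abelian integral. Now restrict the equation to the algebraic curve $u_1=u_1(o)$. On it $u_l$ is an algebraic function of $u_5$, and $z_l$ is an affine function of $y_l$. So $f_5(u_5)$ is a polynomial of degree at most $2$ in abelian integrals of $u_5$. This gives $a)$.

Suppose finally that $\alpha$ has weight $3$. Choose $\xi,\eta\in\mathfrak g$ and $i$ with $\xi\eta\,\alpha_i\neq0$. For each $j\ne i$, choose $\eta'\in\mathfrak g$ which acts as $\eta$ on ${\cal A}_i$ and as $0$ on ${\cal A}_j$. The relation $\eta'\alpha$ has weight $2$ and its $j$-th component vanishes. By Proposition 2 its pattern is $(1,1,1,1,0)$, with the $0$ in position $j$. By case 2, the subweb which omits $j$ is parallel.

Two of these parallel subwebs have three foliations in common, and the relation between these three is unique. So their planes of closed forms coincide. Hence ${\cal W}(5)$ is parallel and $a)$ holds. □

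**Examples.** The three cases occur.

1\. In polar coordinates $(\rho,\theta)$, put $\phi_k=\arccos(\rho_k/\rho)$ for two radii $\rho_1\neq\rho_2$. The tangents to the circle $\rho=\rho_k$ are the level curves of $\theta\pm\phi_k$, and the functions $e^{\sqrt{-1}(\theta\pm\phi_k)}$ are algebraic. The identity
$$(\theta+\phi_1)^2+(\theta-\phi_1)^2-(\theta+\phi_2)^2-(\theta-\phi_2)^2=2\phi_1^2-2\phi_2^2$$
is of type $a)$, with $X=\partial_\theta$ and $u_5=\rho$. This web is one of the remarkable webs of [MPP-2006].

2\. Take $\wp(z)$ and $\wp(w)$ as algebraic coordinates. Weierstrass' addition law
$$\log\sigma(z+w)+\log\sigma(z-w)-2\log\sigma(z)-2\log\sigma(w)=\log\big(\wp(w)-\wp(z)\big)$$
is of type $b)$.

3\. Equation (Ab) is of type $c)$.

**Remark 1.** The only terms of a five-term equation which need not be polynomials in abelian integrals are therefore those involving $\log\sigma$ or the dilogarithm.

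• *Remarkable webs*

We recall two results. If $X$ is a symmetry transverse to a $d$-web, then adjoining the orbits of $X$ increases the rank by exactly $d-1$ [MPP-2006]. By a theorem of Lie, a $4$-web of rank $3$ is equivalent to the web dual to a plane quartic. The remarkable $5$-webs made of a $4$-web and the orbits of one of its symmetries are completely listed in [MPP-2006].

**Theorem 2.** *Let ${\cal E}(5)$ be a remarkable planar $5$-web defined by algebraic first integrals. Suppose that one of its abelian relations is not algebraic. Then one of the following holds:*

$i)$ *${\cal E}(5)$ is Bol's web;*

$ii)$ *${\cal E}(5)$ is made of the web dual to a plane quartic and of the orbits of a symmetry of that web, so it belongs to the list of* [MPP-2006];

$iii)$ *four of its foliations are parallel.*

*In all three cases ${\cal E}(5)$ contains a $4$-web of maximum rank.*

*Proof.* Cases $c)$ and $b)$ of Theorem 1 give $i)$ and $iii)$. In case $a)$ the symmetry $X$ is transverse to the first four foliations. These form a web of rank $6-3=3$, which gives $ii)$. Finally, the four pencils of ${\cal B}(5)$ and a parallel $4$-web have rank $3$. □

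**Remark 2.** The Poincaré–Blaschke map sends a point to the line of relations which vanish there to the highest order. It is algebraic when all the relations are algebraic. So, among remarkable $5$-webs with algebraic leaves, Theorem 2 covers all those whose Poincaré–Blaschke surface in $\mathbb P^5$ is transcendental.

## 5. Number of terms of a polylogarithmic equation

We return to an arbitrary $d$. Let $V_i$ be the complex vector space spanned by the forms $d\log u_i$ and $d\log(1-u_i)$, and put $V=\sum V_i$. In this section tensor and exterior powers of $V$ are taken over $\mathbb C$.

For $n\geq2$, a *polylogarithmic equation of weight $n$ with $d$ terms* is an identity
$$\sum_{i=1}^dv_i^{\,n-2}\otimes\theta_i=0\quad\text{in }\ {\rm Sym}^{n-2}V\otimes\Lambda^2V,\tag{3}$$
where $v_i\in V_i$ and $\theta_i\in\Lambda^2V_i$ are nonzero. Take $v_i=d\log u_i$ and $\theta_i=c_i\,d\log u_i\wedge d\log(1-u_i)$. Then (3) is Zagier's criterion for $\sum c_i{\rm Li}_n(u_i)$ to be constant modulo products of terms of lower weight [Z-1991].

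**Lemma 3.** *Suppose that $\sum\lambda_i\theta_i=0$, where the $\lambda_i$ are not all zero. Then ${\cal W}(d)$ is not equivalent to a web of pencils of lines. At least five $\lambda_i$ are nonzero. If exactly five are nonzero, the corresponding subweb is Bol's web.*

*Proof.* Write $\theta_i=dp_i\wedge dq_i$ in $\Lambda^2V$, where $dp_i,dq_i$ is a basis of $V_i$ and $p_i(o)=q_i(o)=0$. The forms $\alpha_i=\lambda_i(p_i\,dq_i-q_i\,dp_i)$ have sum zero.

If $\lambda_i\neq0$, differentiating once shows that $p_i$ and $q_i$ lie in the differential field generated over $K$ by $\alpha_i/du_i$. No nontrivial linear combination of these two logarithms is algebraic. So $G$ translates them by two independent characters. Thus $\alpha$ has weight $2$, with $r_i=2$ if $\lambda_i\ne0$ and $r_i=0$ otherwise. In particular $d\geq4$.

Pencils with non-aligned centres are excluded by Lemma 2. In a parallel web, $\alpha_i/du_i$ and its derivatives lie in $K(z_i)$, which cannot contain the two algebraically independent functions $p_i,q_i$. This proves the first assertion.

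Suppose that at most five $\lambda_i$ are nonzero. Keep the corresponding foliations, and add arbitrary algebraic ones to obtain a $5$-web. By Proposition 2 the pattern is $(2,2,2,2,2)$ and this web is hexagonal. By the first assertion and Bol's theorem, it is ${\cal B}(5)$. □

Call a subspace of $V$ *fibred* if it consists of all the forms in $V$ which vanish on the leaves of a given foliation with an algebraic first integral. Two distinct fibred subspaces meet only in $0$. Let $\Theta\subset\Lambda^2V$ be the span of the $\theta_i$.

**Lemma 4.** *There are at most countably many fibred subspaces. If $w\in V$ and $\theta\in\Theta$ are nonzero and $w\wedge\theta=0$ in $\Lambda^3V$, then $w$ lies in a fibred subspace.*

*Proof.* Write an element of a fibred subspace as $\sum c_s\,d\log m_s$. Here the $c_s$ are linearly independent over $\mathbb Q$, and the $m_s$ are monomials in the $u_i$ and $1-u_i$. This form vanishes on a general leaf, which is an algebraic curve. Its residues show that each $m_s$ has no zero and no pole on the complete curve, so $m_s$ is constant on it. A fibred subspace is therefore spanned by forms $d\log m$, and these form a countable set.

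For the second assertion, we have $\theta=w\wedge w'$ with $w'\notin\mathbb Cw$. The map from $\Lambda^2V$ to differential $2$-forms kills each $\theta_i$, and hence $\theta$. So $w'=\phi\,w$ for a nonconstant $\phi\in K$. Both forms are closed, so $\phi$ is a first integral of $w$. □

Given an equation (3) with $n\geq3$, put $k=n-2$ and let $A$ be the span of the $v_i$. Let $Z$ be the set of the $d$ distinct points $[v_i]$ in the projective space $\mathbb P(A)$ of lines in $A$. The main step is that $Z$ does not lie on a curve of small regularity.

**Lemma 5.** *There is no reduced subscheme $C\subset\mathbb P(A)$ of dimension one, containing $Z$, such that ${\rm Sym}^kA^*\to H^0(C,{\cal O}(k))$ is onto and $H^1(C,{\cal O}(k-1))=0$.*

*Proof.* Suppose that $C$ exists. By (3), the $\Theta$-valued functional $\varepsilon=\sum\theta_i\,{\rm ev}_{v_i}$ vanishes on $H^0(C,{\cal O}(k))$. In particular no point of $Z$ is isolated in $C$. We discard the isolated points, so that $C$ is a reduced curve. Let $\varpi$ be its dualizing sheaf, and let $\cal I$ be the ideal of $Z$ in ${\cal O}_C$. Consider the exact sequence
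$$0\to\varpi(-k)\to{\cal H}om({\cal I},\varpi)(-k)\to{\cal E}xt^1({\cal O}_Z,\varpi)(-k)\to0.$$
By Serre duality, the sections of the last sheaf form the dual of $H^0({\cal O}_Z(k))$. The connecting map is the transpose of the restriction $H^0({\cal O}_C(k))\to H^0({\cal O}_Z(k))$. Therefore $\varepsilon$ is the polar part of a section $S$ of the torsion-free sheaf ${\cal H}om({\cal I},\varpi)(-k)\otimes\Theta$.

Let $v$ be the tautological section of ${\cal O}(1)\otimes A$. Since $v_i\wedge\theta_i=0$, the section $v\wedge S$ has no polar part. It lies in $H^0(\varpi(1-k))\otimes\Lambda^3V$, which is zero because $H^1({\cal O}_C(k-1))=0$.

Let $Y$ be an irreducible component of $C$ on which $S$ is not identically zero. By Lemma 4, all but finitely many points of $Y$ lie in the projectivization of some fibred subspace. By countability, $Y$ lies in a single one of these projective subspaces. They are pairwise disjoint, so they cut the support of $S$ into disjoint closed pieces.

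The piece which contains $[v_1]$ contains no other point of $Z$, because the $v_i$ define distinct foliations. Restrict $S$ to this piece and extend it by zero. We obtain a global section with polar part $\theta_1\,{\rm ev}_{v_1}$. The exact sequence then says that ${\rm ev}_{v_1}$ vanishes on $H^0({\cal O}_C(k))$, which is absurd. □

We also need two results on the Hilbert function $h_Z$ of a reduced finite set $Z$ in projective space. Put $\delta(j)=h_Z(j)-h_Z(j-1)$.

- By Macaulay's theorem, $\delta(j)\le j$ implies $\delta(j+1)\le\delta(j)$.
- If $1\le\delta(j)=\delta(j+1)\le j$, the forms of degree at most $j$ which vanish on $Z$ generate a $j$-regular saturated ideal. It defines a reduced scheme of dimension one, possibly with isolated points [BGM-1994, Theorem 3.6].

**Theorem 3.** *Consider a polylogarithmic equation of weight $n$ with $d$ terms, whose arguments are pairwise independent algebraic functions of two variables.*

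$a)$ *If $n=2$, then $d\ge5$, with equality only for Bol's web.*

$b)$ *If $n=3$, then $d\geq9$. This bound is attained by the Spence–Kummer equation.*

$c)$ *For every $n$, we have $d\geq\lfloor(n+1)^2/4\rfloor$.*

*Proof.* $a)$ This is Lemma 3.

$b)$ Suppose that $d\le8$, and put $e=\dim A$. Every nonzero $\varphi\in A^*$ gives a nontrivial identity $\sum\varphi(v_i)\theta_i=0$. By Lemma 3, every hyperplane of $A$ misses at least five of the $v_i$, and ${\cal W}(d)$ is not a web of pencils. In particular it is not parallel, so $e\geq3$.

Any $e-1$ of the $v_i$ lie in a hyperplane, so $d\geq e+4\geq7$. By Bol's theorem, ${\cal W}(d)$ is not hexagonal.

If $d=e+4$, every set of five indices is the exact support of some $\big(\varphi(v_i)\big)_i$. Every $5$-subweb is then Bol's web, and ${\cal W}(d)$ is hexagonal, which is false. Hence $d=8$ and $e=3$. Every line of the plane $\mathbb P(A)$ contains at most three points of $Z$.

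For a non-hexagonal triple of foliations, the sum of the three spaces $V_i$ is direct. So $\dim V\geq6$. Write $\theta_i=v_i\wedge w_i$. Contracting (3) with a linear form $\psi$ on $V$ which vanishes on $A$ gives
$$\sum_i\psi(w_i)\,v_i^2=0.$$
The map $\psi\mapsto(\psi(w_i))_i$ is injective, because $A$ and the $w_i$ span $V$. The eight squares $v_i^2$ thus satisfy at least three independent linear relations. They span a space of dimension at most $5$ in ${\rm Sym}^2A$, which has dimension $6$.

So $Z$ lies on a conic. This conic is smooth, since two lines contain at most six points of $Z$. A smooth conic contradicts Lemma 5 with $k=1$. Hence $d\geq9$. The Spence–Kummer equation has nine pairwise independent arguments (*cf.* [Pi-2005]).

$c)$ By $a)$ we may suppose $n\geq3$. By (3) the points of $Z$ impose dependent conditions on forms of degree $k$. Therefore $\delta(j)\geq1$ for $0\le j\le k+1$.

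Let $j\le k$ be such that $\delta(j)\le j$. If $\delta(j+1)=\delta(j)$, then $Z$ lies on a reduced $j$-regular scheme of dimension one. Regularity gives both hypotheses of Lemma 5, so this is impossible. Thus $\delta(j+1)<\delta(j)$.

It follows that $\delta$ decreases strictly up to $k+1$ from the first $j$ at which $\delta(j)\le j$. Consequently
$$\delta(j)\geq\min(j+1,\,k+2-j)\qquad(0\le j\le k+1).$$
Summing these inequalities gives $d\geq h_Z(k+1)\geq\lfloor(k+3)^2/4\rfloor=\lfloor(n+1)^2/4\rfloor$. □
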